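\documentclass[10pt,leqno]{article}
\usepackage[a4paper,hscale=0.72,vscale=0.82]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{problem}[definition]{Problem}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{nntheorem}{Theorem}
\newenvironment{prf}{\begin{proof}[\textbf{\upshape Proof.}]}{\end{proof}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\aut}{\mathfrak{aut}}
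\newcommand{\gau}{\mathfrak{gau}}
\newcommand{\se}{\subseteq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gau}{Gau}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\evol}{evol}

\begin{document}
\title{\textbf{Automatic Continuity for Symmetry Groups\\ of Principal Bundles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every abstract homomorphism from the diffeomorphism group of a closed manifold $M$, or from the automorphism group $\Aut(\cP)$ of a finite-dimensional principal bundle over $M$, to a separable locally convex Lie group is continuous. The target need not be regular, complete or metrisable. We deduce that the abstract group $\Aut(\cP)$ carries only one separable regular Fr\'echet--Lie group structure. We also determine the bundles with separable locally exponential structure group for which the extension of $\Diff(M)_{\cP}$ by the gauge group splits. For these structure groups this solves a problem of Neeb and Wockel.
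\end{abstract}

\begin{center}\textbf{\large Introduction}\end{center}

Let $\cP$ be a smooth principal $K$-bundle over a closed connected manifold $M$ of dimension $d\geq 1$. Under a mild condition, called property SUB, Wockel \cite{W} turns the symmetry groups of $\cP$ into an extension of Lie groups
\begin{equation}\label{eq:ext}
\Gau(\cP)\hookrightarrow\Aut(\cP)\xrightarrow{\;Q\;}\Diff(M)_{\cP}.
\end{equation}
This paper asks how much of this structure is already contained in the multiplication table. In finite dimensions the abstract group need not determine the topology: $\R$ and $\SL_2(\mathbb{C})$ have discontinuous automorphisms. We show that nothing of this kind happens for $\Aut(\cP)$ and $\Diff(M)$, whichever separable Lie group they are mapped to.

For homeomorphism groups of compact manifolds, every homomorphism to a separable topological group is continuous, by work of Rosendal--Solecki \cite{RS}, Rosendal \cite{Ro} and Mann \cite{Ma}. Those proofs enlarge small sets by homeomorphisms close to the identity, which is impossible in the $C^\infty$-topology. For diffeomorphism groups, continuity has been known for particular targets. Hurtado \cite{Hu} proved it for homomorphisms to other diffeomorphism groups, and Chen and Mann \cite{CM2} showed that $\Diff(M)_0$ has no non-trivial action on a countable set. The following theorem covers all separable Lie groups at once.

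\begin{nntheorem}[Automatic continuity]
Let $K$ be finite-dimensional and let $H$ be a separable Lie group modelled on a locally convex space. Then every homomorphism of abstract groups from an open subgroup of $\Aut(\cP)$ to $H$ is continuous. In particular, this holds for $\Diff(M)$.
\end{nntheorem}

Separability cannot be omitted, and nothing else is assumed about $H$. It may have small subgroups and it may lack an exponential function (for the failure of regularity even on complete model spaces see \cite{HS}). The only property of $H$ that enters is a uniform continuity of multiplication in a chart, which follows from the Mean Value Theorem.

The proof occupies the first section. It starts from the diagonal argument of \cite{RS,Ro,Ma} and from Mather's rolling-up of diffeomorphisms \cite{Mat}. These control diffeomorphisms with small support. The difficulty is that the number of small pieces in a general diffeomorphism depends on the required accuracy, so that errors add up. We avoid this by testing the homomorphism against a single function on $H$. For this function we prove exact continuity in the directions of small support, and then pass from separate to joint continuity. The problem for arbitrary separable topological groups as targets is not settled here.

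In the second section we turn to the smooth structure. For $\Diff(M)$, the uniqueness of the Polish group topology goes back to Kallman \cite{Ka}.

\begin{nntheorem}[Uniqueness of the Lie group structure]
Let $K$ be finite-dimensional and separable. Every isomorphism of abstract groups from $\Aut(\cP)$ onto a separable regular Fr\'echet--Lie group is an isomorphism of Lie groups.
\end{nntheorem}

The third section treats the question for which bundles \eqref{eq:ext} splits (\cite[Problem 2.25]{W}, \cite[Problem V.5]{Ne}). For finite-dimensional $K$, local splittings were studied in \cite{PT,Ko} and splittings of the Lie algebra extension in \cite{Le,Ja}. The orbit theorem of \cite{CM1} is closely related. We allow $K$ to be infinite-dimensional, so that $\Aut(\cP)$ is a target to which only the first theorem applies. To an open subgroup $D$ of $\Diff(M)$ we attach a finite-dimensional principal bundle $\Fr_D$, which is a covering of an open and closed part of the frame bundle.

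\begin{nntheorem}[Splittings]
Let $K$ be separable and locally exponential, and let $D$ be an open subgroup of $\Diff(M)$. Then $D$ lifts to $\Aut(\cP)$ as an abstract group if and only if it lifts as a Lie group, and this happens if and only if $\cP$ is associated to $\Fr_D$.
\end{nntheorem}

Throughout, Lie groups are modelled on Hausdorff locally convex spaces, regularity is meant in the sense of Milnor (cf.\ \cite{Ne}), and $[a,b]=aba^{-1}b^{-1}$. Homomorphisms are not assumed to be continuous.

\section{Continuity of homomorphisms into Lie groups}

We first isolate the property of the target that we need.

\begin{definition}\label{def:bal}
A continuous function $\Phi\colon H\to\R$ on a topological group is \emph{locally balanced} if for each $y\in H$ there are a neighbourhood $U$ of $y$ and a unit neighbourhood $V$ such that
\[
\lim_{z\to 1}\ \sup_{u\in U,\,v\in V}|\Phi(uzv)-\Phi(uv)|=0 .
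\]
We say that $H$ has \emph{property LB} if for each unit neighbourhood $V_0$ there is a locally balanced $\Phi$ with $\Phi(1)=1$ that vanishes outside $V_0$.
\end{definition}

\begin{lemma}\label{lem:LB}
Every Lie group has property LB.
\end{lemma}

\begin{prf}
Let $\kappa$ be a chart on an open set $W$ with $\kappa(1)=0$. Let $A\se W\cap V_0$ be a unit neighbourhood that is closed in $H$, and let $p$ be a continuous seminorm with $\{p<1\}\se\kappa(A)$. Put $\Phi=\max(0,1-p\circ\kappa)$ on $W$ and $\Phi=0$ outside $A$. This function is continuous, and it vanishes near each $y\notin A$.

Let $y\in A$. The map $\mu(u,w,v)=\kappa(u\kappa^{-1}(w)v)$ is smooth near $(y,0,1)$. Its partial derivative $d_2\mu(u,w,v).w'$ is jointly continuous and linear in $w'$. Hence there is a continuous seminorm $q$ with $p(d_2\mu(u,w,v).w')\leq q(w')$ for all $w'$ and all $(u,w,v)$ near $(y,0,1)$. The Mean Value Theorem gives $|\Phi(uzv)-\Phi(uv)|\leq q(\kappa(z))$ for $(u,z,v)$ near $(y,1,1)$.
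\end{prf}

Let $G$ be the group of diffeomorphisms of $\R^d$ that are isotopic to the identity through a compactly supported isotopy. For compact $C\se\R^d$ let $G_C$ be the subgroup of elements supported in $C$. With the $C^\infty$-topology it is a Polish group, since it is an open subset of a separable affine Fr\'echet space. Cubes and boxes are closed, with sides parallel to the axes.

\begin{remark}\label{rem:frag}
We use two facts about $G$.

\textbf{a)} (Fragmentation) Let $\chi_1,\dots,\chi_n$ be smooth functions with sum $1$ on $C$. For $f\in G_C$ near $\id$ put $f_i=\id+(\chi_1+\dots+\chi_i)(f-\id)$ and $a_i=f_{i-1}^{-1}f_i$. Then $f=a_1\cdots a_n$, the factor $a_i$ is supported in $C\cap\supp\chi_i$, and $a_i\to\id$ as $f\to\id$.

\textbf{b)} (Local perfectness) There is a number $N_0$ with the following property. If the cube $B$ lies in the interior of the cube $B'$ and $O'$ is a unit neighbourhood in $G_{B'}$, then every $f\in G_B$ sufficiently close to $\id$ is a product of $N_0$ commutators of elements of $O'$. For $d\geq2$ this is \cite[Proposition 2]{HRT}, applied to the interior of $B'$. For $d=1$ see \cite[Section 3.2]{EM} or the appendix.
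\end{remark}

Up to Proposition \ref{prop:main} we fix a separable topological group $H$ and a homomorphism $\varphi\colon G\to H$. The next two lemmas adapt arguments of \cite{RS,Ro,Ma}.

\begin{lemma}\label{lem:baire}
Let $L$ be a Polish group, $\alpha\colon L\to H$ a homomorphism and $V$ a unit neighbourhood in $H$. Then the closure of $\alpha^{-1}(V)$ is a unit neighbourhood in $L$.
\end{lemma}

\begin{prf}
Choose a unit neighbourhood $V_1$ with $V_1^{-1}V_1\se V$. Countably many translates $y_nV_1$ cover $H$. By Baire's Theorem the closure of some $A=\alpha^{-1}(y_nV_1)$ has an interior point, and $A^{-1}A\se\alpha^{-1}(V)$.
\end{prf}

\begin{lemma}\label{lem:small}
For each $x\in\R^d$ and each unit neighbourhood $V$ in $H$ there are a cube $B$ centred at $x$ and a unit neighbourhood $O$ in $G_B$ with $\varphi(O)\se V$.
\end{lemma}

\begin{prf}
Choose a symmetric unit neighbourhood $V_1$ with $V_1^{8N_0+2}\se V$. We claim:
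\begin{itemize}
\item[$(*)$] Each cube $C$ contains a cube $C'$ such that every $a\in G_{C'}$ close to $\id$ agrees on $C'$ with some $w_a\in G_C$ satisfying $\varphi(w_a)\in V_1^2$.
\end{itemize}
Take pairwise disjoint cubes $C_1,C_2,\dots$ in $C$ and put $O_n=\{f\in G_{C_n}:\|f-\id\|_{C^n}<2^{-n}\}$. For any choice of $f_n\in O_n$, the map $\id+\sum_n(f_n-\id)$ lies in $G_C$ and agrees with $f_n$ on $C_n$. Write $H=\bigcup_{n\geq1}y_nV_1$ and $A_n=G_C\cap\varphi^{-1}(y_nV_1)$. For some $n$, every element of $O_n$ agrees on $C_n$ with an element of $A_n$. Otherwise we could choose a counterexample $f_n$ for each $n$, and the resulting element of $G_C$ would lie in no $A_n$. For this $n$ and $a\in O_n$, let $f',f''\in A_n$ agree on $C_n$ with $\id$ and with $a$, respectively. Then $w_a=f'^{-1}f''$ proves $(*)$.

By Lemma \ref{lem:baire}, the set $\{k(x):k\in\varphi^{-1}(V_1)\}$ is dense in some cube $C$ around $x$. Applying $(*)$ twice gives cubes $C''\se C'\se C$. Let $a,b\in G_{C''}$ be close to $\id$, let $w_a=ae$ come from the first application and $w_b=be'$ from the second. Then $e$ is the identity on $C'$, so it commutes with $a$ and $w_b$. Likewise $e'$ commutes with $a$ and $b$. Thus $[a,b]=[w_a,w_b]$ and $\varphi([a,b])\in V_1^8$.

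Let $B_1$ be a cube in the interior of $C''$. By Remark \ref{rem:frag}\,b), $\varphi$ maps a unit neighbourhood of $G_{B_1}$ into $V_1^{8N_0}$. Choose $k\in\varphi^{-1}(V_1)$ and a cube $B$ centred at $x$ with $k(B)\se B_1$. Conjugation by $k$ maps $G_B$ continuously into $G_{B_1}$, and the assertion follows.
\end{prf}

The cube in Lemma \ref{lem:small} shrinks with $V$. To work on a fixed cube we use a version of Mather's rolling-up. Let $B=[-1,1]^d$ and $B'=[-2,2]^d$. For $1\leq j\leq d$ let $(T^j_\tau)_{\tau\in\R}$ be the flow of a compactly supported vector field that equals $\partial_j$ near $B'$.

\begin{lemma}\label{lem:roll}
Fix $\tau_1,\dots,\tau_d\in(0,1)$. Every $f\in G_B$ close to $\id$ is a product of at most $N=3\cdot2^d$ factors of the following two kinds:
\begin{itemize}
\item[i)] commutators $[h,T^j_{\tau_j}]$ with $h\in G_{B'}$,
\item[ii)] elements $s$ supported in one of finitely many fixed boxes in $B'$ with side lengths $\tau_1,\dots,\tau_d$.
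\end{itemize}
All the elements $h$ and $s$ tend to $\id$ as $f\to\id$.
\end{lemma}

\begin{prf}
Put $\tau=\tau_1$ and $T=T^1_\tau$. Fragment $f$ with two $\tau$-periodic functions of $x_1$, one vanishing near $\tau\Z$ and the other near $\frac\tau2+\tau\Z$. Each of the two fragments is a commuting product $f'=f_0\cdots f_n$, where $f_0,\dots,f_n$ are supported in consecutive open slabs of width $\tau$. Define
\[
h_0=f_0,\qquad h_l=f_l\,Th_{l-1}T^{-1},\qquad h=h_0\cdots h_{n-1}.
\]
Then $h_l$ is supported in the $l$-th slab. Comparing both sides slab by slab gives $f'\,ThT^{-1}=h_nh$, that is, $f'=h_n[h,T]$. The element $h_n$ is supported in $I\times[-1,1]^{d-1}$ for a fixed interval $I\se[-2,2]$ of length $\tau$.

Now treat the two elements $h_n$ in the same way in the second coordinate, and so on. After $d$ steps we have $2+4+\dots+2^d$ factors of the first kind and $2^d$ of the second. All steps are continuous in $f$ and produce $\id$ from $\id$.
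\end{prf}

From now on we also fix a locally balanced function $\Phi$ on $H$. We call $g\in G$ \emph{good on} the compact set $C$ if the function
\[
G_C\to\R,\qquad f\mapsto\Phi(\varphi(gf))
\]
is continuous at $\id$.

\begin{lemma}\label{lem:key}
For each $x\in\R^d$ and $y\in H$ there are a cube $B$ centred at $x$ and a neighbourhood $U'$ of $y$ such that every $g\in\varphi^{-1}(U')$ is good on $B$.
\end{lemma}

\begin{prf}
Take $U$ and $V$ from Definition \ref{def:bal}. Choose $U'$ and a symmetric unit neighbourhood $V_1$ with $U'V_1^{4N}\se U$ and $V_1^{4N}\se V$. By Lemma \ref{lem:small} there is a cube $B'$ centred at $x$ such that $\varphi$ maps a unit neighbourhood of $G_{B'}$ into $V_1$. Let $B$ be the concentric cube of half the size. After an affine change of coordinates we are in the situation of Lemma \ref{lem:roll}.

Let $\eps>0$. Choose a symmetric unit neighbourhood $V_\eps\se V_1$ such that
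\begin{equation}\label{eq:delete}
|\Phi(uzv)-\Phi(uv)|<\eps\qquad\text{for all }u\in U,\ z\in V_\eps,\ v\in V.
\end{equation}
By Lemma \ref{lem:small} and the compactness of $B'$ there is $\delta\in(0,1)$ such that, for each box $R\se B'$ with sides shorter than $\delta$, some unit neighbourhood of $G_R$ is mapped into $V_\eps$. Lemma \ref{lem:baire}, applied to $\tau\mapsto\varphi(T^j_\tau)$, provides $\tau_j\in(0,\delta)$ with $\varphi(T^j_{\tau_j})\in V_\eps$.

For $f\in G_B$ close to $\id$, Lemma \ref{lem:roll} now expresses $\varphi(f)$ as a word of length at most $4N$ in letters $\varphi(h)^{\pm1}\in V_1$ and $\varphi(T^j_{\tau_j})^{\pm1},\varphi(s)\in V_\eps$. Delete the letters of the last two types one at a time. There are at most $2N$ of them, and the remaining word has the value $1$. If $\varphi(g)\in U'$, then \eqref{eq:delete} applies to each deletion. Hence $|\Phi(\varphi(gf))-\Phi(\varphi(g))|\leq2N\eps$. The sets $B$ and $U'$ do not depend on $\eps$, so $g$ is good on $B$.
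\end{prf}

The next lemma passes from separate to joint continuity. The number of sets in the cover is arbitrary.

\begin{lemma}\label{lem:joint}
Let the compact set $C$ be covered by the interiors of compact sets $C_1,\dots,C_n$, let $O$ be a unit neighbourhood in $G_C$ and let $g\in G$. If every element of $gO$ is good on each $C\cap C_i$, then $g$ is good on $C$.
\end{lemma}

\begin{prf}
Choose smooth $\chi_i$, supported in the interior of $C_i$, with sum $1$ on $C$, and put $L_i=C\cap\supp\chi_i$. Given $\eps>0$, choose a unit neighbourhood $V$ with $|\Phi(\varphi(g)v)-\Phi(\varphi(g))|<\eps$ for $v\in V^n$. By Lemma \ref{lem:baire} there are open unit neighbourhoods $O_i\se G_{L_i}$ such that $O_i\cap\varphi^{-1}(V)$ is dense in $O_i$. Shrinking them, we may assume that $O_1\cdots O_n\se O$ and that $b^{-1}(L_i)\se C\cap C_i$ for all $b\in O_{i+1}\cdots O_n$.

Every $f\in G_C$ close to $\id$ can be written as $f=a_1\cdots a_n$ with $a_i\in O_i$. Fix such an $f$. For $i=1,\dots,n$ in turn we replace $a_i$ by a nearby $\tilde a_i\in O_i\cap\varphi^{-1}(V)$. Before the $i$-th step the product is
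\[
g_i=g\,\tilde a_1\cdots\tilde a_{i-1}\,a_i\,b\in gO,\qquad b=a_{i+1}\cdots a_n .
\]
The step multiplies $g_i$ on the right by $b^{-1}a_i^{-1}\tilde a_ib$. This element lies in $G_{C\cap C_i}$ and tends to $\id$ as $\tilde a_i\to a_i$. Since $g_i$ is good on $C\cap C_i$, we can choose $\tilde a_i$ so that $\Phi\circ\varphi$ changes by less than $\eps/n$. At the end $\varphi(\tilde a_1\cdots\tilde a_n)\in V^n$, and therefore $|\Phi(\varphi(gf))-\Phi(\varphi(g))|<2\eps$.
\end{prf}

\begin{proposition}\label{prop:main}
If $H$ is separable and has property LB, then every homomorphism $\varphi\colon G\to H$ is continuous on $G_{C}$ for each compact $C\se\R^d$.
\end{proposition}

\begin{prf}
By property LB it suffices to show, for each locally balanced $\Phi$, that $\id$ is good on $C$. Suppose that it is not. Put $g_0=\id$ and $C_0=C$, and fix a complete metric on $G_C$. Applying Lemma \ref{lem:joint} repeatedly, we obtain compact sets $C_k\se C_{k-1}$ of diameter less than $1/k$ and elements $g_k\in g_{k-1}G_{C_{k-1}}$ at distance less than $2^{-k}$ from $g_{k-1}$, such that $g_k$ is not good on $C_k$.

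The $C_k$ are non-empty and shrink to a point $x$, and the $g_k$ converge to some $g\in G_C$. The subgroup $G_{C_k}$ is closed and contains $g_l^{-1}g_k$ for all $l\geq k$, so it contains $g^{-1}g_k$. As $g^{-1}g_k\to\id$, Lemma \ref{lem:small} shows that $\varphi(g_k)\to\varphi(g)$. Now apply Lemma \ref{lem:key} to $x$ and $y=\varphi(g)$. For large $k$ we have $C_k\se B$ and $\varphi(g_k)\in U'$. Thus $g_k$ is good on $C_k$, a contradiction.
\end{prf}

\begin{remark}\label{rem:aut}
We recall what we need from \cite[Lemma 1.14, Theorem 2.14]{W}. Bundles with locally exponential structure group have property SUB. If $\cP$ has property SUB, then $\Aut(\cP)$ is a Lie group with local product coordinates $F=\gamma\cdot S(Q(F))$, $\gamma\in\Gau(\cP)$. Here $S(g)$ is obtained by fragmenting $g$ and lifting each fragment in a local trivialisation. The action on the total space $P$ is smooth \cite[Proposition 2.15]{W}. By these coordinates and the exponential law, a map $c$ from a manifold to $\Aut(\cP)$ is smooth if and only if $(t,p)\mapsto c(t)(p)$ is smooth. For finite-dimensional $K$, the group $\Aut(\cP)$ is regular \cite[Proposition 2.18]{W}. Its Lie algebra is then the Fr\'echet space $\aut(\cP)$ of $K$-invariant vector fields on $P$.
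\end{remark}

\begin{theorem}[Automatic continuity]\label{thm:A}
Let $K$ be finite-dimensional and let $H$ be a separable Lie group, or more generally a separable topological group with property LB. Then every homomorphism $\varphi$ from an open subgroup of $\Aut(\cP)$ to $H$ is continuous.
\end{theorem}

\begin{prf}
A trivialisation of $\cP$ over an open set diffeomorphic to $\R^d$ defines a homomorphism $\lambda\colon G\to\Aut(\cP)_0$ by $\lambda(g)(x,k)=(g(x),k)$. By Lemma \ref{lem:LB} and Proposition \ref{prop:main}, $\varphi\circ\lambda$ is continuous on each $G_C$. Hence $\varphi(S(g))\to1$ as $g\to\id$, and it remains to consider gauge transformations.

A gauge transformation near the identity is $\exp\circ\,\eta$ with $\eta\in\gau(\cP)$ near $0$. Split $\eta$ by a partition of unity, and use coordinates of the second kind on $K$. This writes $\exp\circ\,\eta$ as a product of a fixed number of factors, each of the form $x\mapsto\exp(u(x)e)$ in a trivialisation as above. Here $e$ belongs to a fixed basis of $\fk$, the real function $u$ is supported in a fixed cube $C$, and $u\to0$ as $\eta\to0$.

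Fix $w\in C_c^\infty(\R^d)$ with $w(x)=x_1$ on $C$, and let $\beta\in\Gau(\cP)_0$ be given by $\exp(we)$. For small $u$, the map $g_u(x)=x+(u(x),0,\dots,0)$ lies in $G_C$ and satisfies $w\circ g_u-w=u$. Thus $\exp(ue)=[\lambda(g_u)^{-1},\beta]$. Since $\beta$ is fixed and $\varphi(\lambda(g_u))\to1$, we get $\varphi(\exp(ue))\to1$ as $u\to0$.
\end{prf}

\begin{remark}
\textbf{a)} Separability is needed. The regular representation of the discrete group $\Diff(M)$ embeds it as a discrete subgroup of the Banach--Lie group $\operatorname{U}(\ell^2(\Diff(M)))$.

\textbf{b)} The theorem fails for $\Gau(\cP)$, since $C^\infty(M,\R)$ has discontinuous linear functionals.

\textbf{c)} For a non-compact manifold, Proposition \ref{prop:main} and fragmentation give continuity on each group of diffeomorphisms with support in a fixed compact set.
\end{remark}

\begin{problem}
Does Theorem \ref{thm:A} hold without property LB? For which infinite-dimensional structure groups $K$ does it hold?
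\end{problem}

\section{Uniqueness of the Lie group structure}

We first check that the groups of \cite{W} are themselves admissible targets.

\begin{lemma}\label{lem:sep}
If $K$ is separable and $\cP$ has property SUB, then $\Aut(\cP)$ is separable.
\end{lemma}

\begin{prf}
The space $\fk$ is separable, and $C^\infty(B,\R)\otimes\fk$ is dense in $C^\infty(B,\fk)$ for a cube $B$. By a partition of unity, $\gau(\cP)$ is separable. So $\Aut(\cP)_0$ is generated by a separable open set, and hence is separable. As $\pi_0(\Diff(M))$ is countable, it remains to show that $\pi_0(\Gau(\cP))$ is countable.

Describe a gauge transformation by its components $\gamma_i\colon X_i\to K$ on finitely many compact trivialising sets. By \cite[Lemma 1.19]{W} there is an open unit neighbourhood $W\se K$ such that $\gamma$ and $\gamma'$ lie in the same component if all $\gamma_i^{-1}\gamma_i'$ take values in $W^{-1}W$. For each $\gamma$ we can cover $X_i$ by finitely many members of a countable base, each of which $\gamma_i$ maps into some $kW$ with $k$ in a countable dense set. There are countably many such descriptions, and each determines the component of $\gamma$.
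\end{prf}

For the rest of this section $K$ is finite-dimensional and separable. The next proof uses an escape estimate of the kind familiar from Gleason's work on Hilbert's fifth problem.

\begin{proposition}\label{prop:smooth}
Every continuous homomorphism $\psi$ from a regular Fr\'echet--Lie group $H$ to $\Aut(\cP)$ is smooth.
\end{proposition}

\begin{prf}
A continuous action of $\R$ by diffeomorphisms of a finite-dimensional manifold is smooth \cite[\S5.2]{MZ}. So for $X\in\fh$ there is $\Lambda X\in\aut(\cP)$ whose flow is $\psi(\exp tX)$. We claim that for each smooth curve $c$ in $H$ with $c(0)=1$ and each $p\in P$,
\begin{equation}\label{eq:der}
\tfrac{d}{dt}\big|_{t=0}\,\psi(c(t))(p)=(\Lambda c'(0))(p).
\end{equation}

Identify a neighbourhood of $p$ with a Euclidean space, with $p=0$. Let $O\se\Aut(\cP)$ be a unit neighbourhood whose elements $g$ map the closed unit ball into this chart and satisfy $|g(0)|<1$, as well as $\|dg-\id\|<\frac12$ on the ball. Suppose that $g,g^2,\dots,g^j\in O$ and put $a=g(0)$. For $0\leq i<j$, the vector $g^{i+1}(0)-g^i(0)=g^i(a)-g^i(0)$ differs from $a$ by at most $|a|/2$. Summing over $i$ gives
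\begin{equation}\label{eq:esc}
|g(0)|\leq 2/j .
\end{equation}

The map $\evol\colon C^\infty([0,1],\fh)\to H$ is continuous. Hence there are $k$ and a continuous seminorm $q$ on $\fh$ such that $\psi(\evol(\xi))\in O$ whenever $q(\xi^{(l)}(s))<1$ for all $s$ and all $l\leq k$. Put $n=2k+3$. Removing Taylor coefficients one at a time, we write
\[
c(t)=\exp(tX_1)\exp(t^2X_2)\cdots\exp(t^{n-1}X_{n-1})\,r(t),\qquad X_1=c'(0),
\]
where $\kappa(r(t))=t^n\tilde r(t)$ for a centred chart $\kappa$ and a smooth curve $\tilde r$. Let $b\colon[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Let $\xi_t$ be the left logarithmic derivative of $s\mapsto\kappa^{-1}(b(s)\kappa(r(t)))$. Then $\xi_t(s)$ is $t^n$ times a smooth function of $(t,s)$.

The smooth curve $s\mapsto j\,\xi_t(js-\lfloor js\rfloor)$ has evolution $r(t)^j$, and its first $k$ derivatives are $O(j^{k+1}|t|^n)$. So for small $t$ we have $\psi(r(t))^j\in O$ for all $j\leq t^{-2}$. By \eqref{eq:esc}, $\psi(r(t))(0)=O(t^2)$. The other factors of $\psi(c(t))$ are smooth flows at the times $t,t^2,\dots$, and \eqref{eq:der} follows.

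Taking $c(t)=\exp(tX)\exp(tY)$ shows that $\Lambda$ is linear. Its graph is closed, because flows depend continuously on vector fields and $\psi\circ\exp$ is continuous. Thus $\Lambda$ is continuous. For any smooth curve $c$ in $H$, \eqref{eq:der} says that $t\mapsto\psi(c(t))(p)$ is an integral curve of the smooth time-dependent vector field $\Lambda(c'(t)c(t)^{-1})$. So $\psi\circ c$ is smooth by Remark \ref{rem:aut}. A map between Fr\'echet manifolds that preserves smooth curves is smooth (cf.\ \cite{KM}).
\end{prf}

\begin{corollary}
Every homomorphism between the automorphism groups of two principal bundles with finite-dimensional separable structure groups over closed connected manifolds of positive dimension is smooth.
\end{corollary}

\begin{prf}
Combine Theorem \ref{thm:A}, Lemma \ref{lem:sep} and Proposition \ref{prop:smooth}.
\end{prf}

The following lemma is modelled on the argument of Shanks and Pursell \cite{SP} for ideals of vector fields. The subalgebra in it need not be closed.

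\begin{lemma}\label{lem:inv}
Let $U\se M$ be open and connected. Let $\fa\se\aut(\cP)$ be a Lie subalgebra that is invariant under all elements of $\Aut(\cP)_0$ supported over a compact subset of $U$. If some element of $\fa$ is not vertical at some point over $U$, then $\fa$ contains every element of $\aut(\cP)$ supported over a compact subset of $U$.
\end{lemma}

\begin{prf}
The automorphisms in question act transitively on $U$. So for each point of $U$ there is $Y\in\fa$ whose projection does not vanish there. After rescaling $Y$, we can choose coordinates $(-4,4)^d\se U$ around this point and a trivialisation in which $Y=\partial_1$. By a partition of unity it suffices to show that $\fa$ contains each $Z$ with compact support over $(-1,1)^d$.

For small $\eps>0$ and $|x_1|\leq3$ put
\[
h(x,k)=\Fl^{Y+\eps Z}_{x_1+2}\big((-2,x_2,\dots,x_d),k\big).
\]
Then $h_*Y=Y+\eps Z$, and $h$ is the identity where $x_1\leq-1$ or $(x_2,\dots,x_d)\notin(-1,1)^{d-1}$. We can write $h(x,k)=(x+u(x),\exp(v(x))k)$, where $u,v\to0$ in $C^\infty$ as $\eps\to0$. Cutting off $u$ and $v$ between $x_1=2$ and $x_1=3$ gives an element $\tilde h\in\Aut(\cP)_0$ with compact support over $U$. The field $Z^+=(\tilde h_*Y-Y)/\eps$ lies in $\fa$, and $Z^+-Z$ is supported over the part $x_1\geq\frac32$ of the chart. In the same way we find $Z^-\in\fa$ such that $Z^--Z$ is supported over $x_1\leq-\frac32$. For two such fields $Z_1,Z_2$ it follows that $[Z_1,Z_2]=[Z_1^+,Z_2^-]\in\fa$.

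Finally, $Z$ is a sum of fields $fe$, where $e$ is some $\partial_j$ or a vertical field independent of $x$. If $\chi$ is a cut-off function equal to $1$ near $\supp f$, then $[\chi x_1\partial_1,fe]-[\chi\partial_1,x_1fe]$ equals $-2fe$ for $e=\partial_1$ and $-fe$ otherwise.
\end{prf}

\begin{theorem}[Uniqueness of the Lie group structure]
Let $K$ be finite-dimensional and separable. Every isomorphism $\varphi$ of abstract groups from $\Aut(\cP)$ onto a separable regular Fr\'echet--Lie group $H$ is an isomorphism of Lie groups.
\end{theorem}

\begin{prf}
Both groups are separable, metrisable and locally completely metrisable, hence Polish. By Theorem \ref{thm:A} and the Open Mapping Theorem for Polish groups, $\varphi$ is a homeomorphism. So $\psi=\varphi^{-1}$ is smooth by Proposition \ref{prop:smooth}. Its derivative $\Lambda\colon\fh\to\aut(\cP)$ is injective, since $\Lambda X=0$ implies $\exp(tX)=1$ for all $t$.

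The image of $\Lambda$ is a subalgebra invariant under $\psi(H)=\Aut(\cP)$. If it consisted of vertical fields, then $Q\circ\psi$ would be locally constant, which it is not. By Lemma \ref{lem:inv} with $U=M$, the map $\Lambda$ is onto. Thus $\Lambda^{-1}$ is continuous.

Let $c$ be a smooth curve in $\Aut(\cP)$ with logarithmic derivative $\xi$. As $H$ is regular, it contains a smooth curve $\tilde c$ with $\tilde c(0)=\varphi(c(0))$ and logarithmic derivative $\Lambda^{-1}\xi$. The curves $\psi\circ\tilde c$ and $c$ have the same initial value and the same logarithmic derivative. Hence $\varphi\circ c=\tilde c$ is smooth, and so is $\varphi$.
\end{prf}

\section{Splittings of the automorphism group}

In this section $K$ is a separable Lie group of any dimension, $\cP$ has property SUB, and $D$ is an open subgroup of $\Diff(M)$. A \emph{lift} of $D$ is a homomorphism $\sigma\colon D\to\Aut(\cP)$ with $Q\circ\sigma=\id_D$. Thus the splittings of \eqref{eq:ext} are the lifts of $D=\Diff(M)_{\cP}$. We fix $m\in M$ and $p\in P$ over $m$, and we write $D_m$ for the stabiliser of $m$ in $D$.

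\begin{proposition}\label{prop:lift}
Every lift $\sigma$ is continuous. In particular, $\sigma(g)(p)=p\cdot\rho(g)$ defines a continuous homomorphism $\rho\colon D_m\to K$.
\end{proposition}

\begin{prf}
By Lemma \ref{lem:sep} we can apply Theorem \ref{thm:A} to the open subgroup $D$ of $\Diff(M)$ and to $H=\Aut(\cP)$.
\end{prf}

\begin{definition}
Let $\Fr^k(M)$ be the bundle of $k$-jets of local diffeomorphisms $(\R^d,0)\to M$, with structure group the jet group $J^k$. Fix a chart at $m$, and hence a $k$-frame for each $k\geq1$. Its stabiliser $D^k_m\se D$ consists of the elements with the same $k$-jet at $m$ as $\id$. In the Riemannian exponential chart of $\Diff(M)$, this group corresponds to the space $\cV^k_m$ of vector fields whose $k$-jet at $m$ vanishes. So the identity component $E_k$ of $D_m^k$ is open in $D^k_m$. We put
\[
\Fr^k_D=D/E_k,\qquad\Gamma^k_D=D_m/E_k,\qquad\Fr_D=\Fr^1_D,\qquad\Gamma_D=\Gamma_D^1 .
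\]
\end{definition}

Cutting off polynomial maps gives local sections of the orbit map $D\to\Fr^k(M)$. Hence $\Fr^k_D$ is a covering of an open and closed subset of $\Fr^k(M)$, with deck group $\pi_0(D^k_m)$, and $\Gamma^k_D$ covers an open subgroup of $J^k$. Thus $\Fr^k_D\to M$ is a finite-dimensional smooth principal $\Gamma^k_D$-bundle, on which $D$ acts smoothly by bundle automorphisms.

\begin{lemma}\label{lem:order}
If $d\geq2$ and $K$ is locally exponential, then each continuous homomorphism $\rho\colon D_m\to K$ is trivial on some $E_k$.
\end{lemma}

\begin{prf}
Let $\fn$ be the set of vector fields that vanish at $m$ and whose flow lies in $\ker\rho$. It is closed and invariant under $D_m$. The Lie--Trotter formula converges in $\Diff(M)$, so $\fn$ is a linear subspace. By differentiating the invariance we see that it is a Lie subalgebra.

Use a chart onto $\R^d$ centred at $m$. Let $R_t\in D_m$ be a flow that acts near the closed unit ball as the rotation of $z=x_1+ix_2$ by the angle $t$. Continuous homomorphisms between locally exponential groups are smooth \cite[Theorem IV.1.18]{Ne}, so $\rho(R_t)=\exp(t\xi)$ for some $\xi\in\fk$. Let $\Omega$ be an open zero neighbourhood on which $\exp$ is injective. Choose $q_0$ such that $\xi_q=2\pi\xi/q$ lies in $\Omega$ for all integers $q\geq q_0$.

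Let $Y$ be a vector field supported in the unit ball, with $Y(m)=0$ and $(R_{\pi/q})_*Y=-Y$ for some $q\geq q_0$. Then $y_s=\rho(\Fl^Y_s)$ commutes with $\rho(R_{2\pi/q})=\exp\xi_q$. For small $s$ we have $\Ad(y_s)\xi_q\in\Omega$, and therefore $\Ad(y_s)\xi=\xi$. So $y_s$ commutes with $\rho(R_{\pi/q})$, which conjugates it to $y_{-s}$. Hence $y_{2s}=1$ for small $s$, and $Y\in\fn$.

In particular $\fn\neq0$. Lemma \ref{lem:inv}, with trivial structure group and $U=M\setminus\{m\}$, shows that $\fn$ contains all fields vanishing near $m$. Thus membership in $\fn$ depends only on the germ at $m$, and the space of these germs is invariant under $\GL_d^+(\R)$.

The homogeneous polynomial vector fields of degree $n$ form the sum of two irreducible $\GL^+_d(\R)$-modules: the multiples of the Euler field $\mathcal E$, and the divergence-free fields. The real parts of $z^{n-1}\mathcal E$ and $z^n\partial_{\bar z}$ are non-zero elements of these two modules. After a radial cut-off they satisfy the condition above, with $q=n-1$ and $q=n+1$ respectively. So for $n>q_0$ every homogeneous field of degree $n$ is the germ of an element of $\fn$.

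Put $k=q_0$. Let $X\in\cV^k_m$ and $r>k$. After subtracting a cut-off of its Taylor polynomial of order $r$, the field $X$ is a $C^r$-limit of fields vanishing near $m$. As $r$ is arbitrary and $\fn$ is closed, $\cV^k_m\se\fn$. Each element of $D^k_m$ near $\id$ is the time-one map of a time-dependent field in $\cV^k_m$. It is therefore a limit of products of flows of fields in $\fn$, and lies in $\ker\rho$. These elements generate $E_k$.
\end{prf}

\begin{theorem}[Splittings]\label{thm:C}
Let $K$ be separable and locally exponential, and let $D$ be an open subgroup of $\Diff(M)$. The following are equivalent.
\begin{itemize}
\item[\textup{\textbf{a)}}] There is a lift of $D$ to $\Aut(\cP)$.
\item[\textup{\textbf{b)}}] There is a smooth lift of $D$ to $\Aut(\cP)$.
\item[\textup{\textbf{c)}}] $\cP$ is equivalent to $\Fr_D\times_\rho K$ for some smooth homomorphism $\rho\colon\Gamma_D\to K$.
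\end{itemize}
\end{theorem}

\begin{prf}
The smooth action of $D$ on $\Fr_D$ and Remark \ref{rem:aut} show that c) implies b), and b) trivially implies a). Assume a), and let $\sigma$ and $\rho$ be as in Proposition \ref{prop:lift}. By \cite{MW}, two smooth principal $K$-bundles over $M$ that are continuously equivalent are smoothly equivalent. So it suffices to find a continuous equivalence.

If $d=1$, then $D$ contains the rotation group of the circle $M$. The orbit of $p$ under its lift is a continuous section. Thus $\cP$ is trivial, and c) holds with the trivial homomorphism.

Let $d\geq2$. By Lemma \ref{lem:order}, $\rho$ induces a continuous, hence smooth, homomorphism $\Gamma^k_D\to K$ for some $k$. The map
\[
\Fr^k_D\times_\rho K\to P,\qquad[gE_k,y]\mapsto\sigma(g)(p)\cdot y
\]
is a continuous equivalence of $K$-bundles. It remains to reduce $\Fr_D^k$ to $\Fr_D$.

The connected group $E_1/E_k$ covers the kernel of $J^k\to J^1$. This kernel is contractible, so the covering is an isomorphism. It follows that
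\[
\Fr^k_D=\Fr_D\times_{\Fr^1(M)}\Fr^k(M)\qquad\text{and}\qquad\Gamma^k_D=\Gamma_D\times_{J^1}J^k .
\]
The inclusion $J^1=\GL_d(\R)\se J^k$ therefore gives a homomorphism $\Gamma_D\to\Gamma^k_D$. A Riemannian exponential map gives a $\GL_d(\R)$-equivariant section $\Fr^1(M)\to\Fr^k(M)$, and hence an equivariant bundle map $\Fr_D\to\Fr^k_D$. Thus $\Fr^k_D$ is associated to $\Fr_D$, and so is $\cP$.
\end{prf}

\begin{corollary}
Suppose in addition that $K$ is compact or abelian. Then $D$ has a lift if and only if $\cP$ is the flat bundle associated to the covering $D/(D_m)_0\to M$ by a homomorphism $\pi_0(D_m)\to K$.
\end{corollary}

\begin{prf}
This covering is $\Fr_D/(\Gamma_D)_0$, so the condition is sufficient. Conversely, a positive density on $M$ reduces $\Fr_D$ to the subgroup $\Gamma'\se\Gamma_D$ on which $|\det|=1$, and $\pi_0(\Gamma')=\pi_0(\Gamma_D)=\pi_0(D_m)$. The identity component of $\Gamma'$ covers $\SL_d(\R)$, so each smooth homomorphism from it to $K$ is trivial. Now apply Theorem \ref{thm:C}.
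\end{prf}

\begin{example}
If $M$ is simply connected and $K$ is as in the corollary, then \eqref{eq:ext} splits only for the trivial bundle. In particular it does not split for the Hopf bundle, even as an extension of abstract groups. The statement on abelian structure groups in \cite[Remark 2.24]{W} therefore has to be restricted to the flat bundles above.

Over the circle, the argument for $d=1$ in Theorem \ref{thm:C} does not use local exponentiality. For every separable $K$ and every bundle with property SUB, \eqref{eq:ext} splits if and only if $\cP$ is trivial. This applies to the bundles $\cP_k$ of \cite[Example 2.21]{W}, whose gauge algebras are the twisted loop algebras.
\end{example}

\appendix
\section{Appendix: Local perfectness on the line}

We derive Remark \ref{rem:frag}\,b) for $d=1$, with $N_0=194$, by Mather's method \cite{Mat}. We use Herman's theorem in the form of \cite[Proposition 1]{HRT}: for each unit neighbourhood in the diffeomorphism group of a circle, every element sufficiently close to $\id$ is a product of three commutators of elements of this neighbourhood.

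Let $B=[a,b]$ and let $T$ be the translation by a small $\tau>0$. We choose $\tau<(b-a)/400$ so small that $T^{-1}$ agrees on $[a-3\tau,b+3\tau]\se B'$ with an element of $O'$. For $f\in G_B$ near $\id$ put $\Theta(f)(x)=T^{-n}(Tf)^n(x)$, where $x<a$ and $n$ is large. This defines a diffeomorphism $\Theta(f)$ of $\R/\tau\Z$, which tends to $\id$ with $f$. The definition gives the following two properties.
\begin{itemize}
\item[i)] Let $f_1,\dots,f_s$ be supported in disjoint intervals shorter than $\tau$, ordered from right to left. Then $\Theta(f_1\cdots f_s)$ is the product of their projections to $\R/\tau\Z$.
\item[ii)] Let $f,f'$ be near $\id$ with $\Theta(f)=\Theta(f')$. Then $h=\lim_n(Tf)^n(Tf')^{-n}$ is supported in $[a,b+2\tau]$, is near $\id$, and satisfies $Tf=hTf'h^{-1}$. Hence $f=[T^{-1},h]\,[h,f']\,f'$.
\end{itemize}

Write $\Theta(f)$ as a product of three commutators of small elements. Fragment each entry into eight factors supported in arcs of length $\tau/4$, and expand. This expresses $\Theta(f)$ as a product of $192$ commutators of small elements, where the two entries of each commutator are supported in a common arc of length $7\tau/8$. Lift these commutators to disjoint intervals in $B$, ordered from right to left, and let $f'$ be their product. By i), $\Theta(f')=\Theta(f)$. In the formula of ii) we may replace $T^{-1}$ by the element of $O'$ chosen above. For $f$ close enough to $\id$, this writes $f$ as a product of $194$ commutators of elements of $O'$.

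\end{document}
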